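\documentclass{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand\dd{\mathrm{d}}
\newcommand\R{\mathbb{R}}
\newcommand\step[1]{\medskip\noindent\textbf{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title{A short construction of sharp discontinuous traveling waves in a hyperbolic Keller--Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work revisits a hyperbolic model for cells which repel each other and grow logistically. Fu, Griette and Magal proved that the model has a sharp traveling wave with a jump at the front. Their proof uses the Schauder fixed-point theorem and requires a bound on the strength of the repulsion. Griette, Henderson and Turanova removed this bound by a vanishing viscosity argument. We give a short elementary proof which covers all values of the parameters. It consists in shooting from the front, with the speed as the only parameter, and keeping the solution between two barriers. The lower and upper bounds on the speed are read off from these barriers.
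\end{abstract}

\section{Introduction}

The subject of this article is the transport equation with logistic growth
\begin{equation}\label{eq:main}
	\partial_t u-\chi\,\partial_x(u\,\partial_x p)=u(1-u),\qquad t>0,\ x\in\R,
\end{equation}
where $\chi>0$ and the pressure $p(t,\cdot)$ is the bounded solution of
\begin{equation}\label{eq:pressure}
	-\sigma^2\partial_{xx}p+p=u,\qquad\text{that is,}\qquad p=\rho\star u,\quad \rho(x):=\frac{1}{2\sigma}e^{-|x|/\sigma},
\end{equation}
for some $\sigma>0$. The unknown $u(t,x)$ is a density of cells, and the cells move away from the places where the pressure is high. Fu, Griette and Magal used a model of this type to describe cell cultures in a Petri dish \cite{FGM20}, and they studied its Cauchy problem in \cite{FGM21a}. We are interested in solutions $u(t,x)=U(x-ct)$ which invade the empty space and are \emph{sharp}, meaning that $U$ vanishes on a half-line.

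For $\sigma=0$, the model becomes a porous medium equation with logistic source. Its sharp waves are continuous, and they go back to Aronson \cite{Aronson} and de Pablo and V\'azquez \cite{dPV}. For $\sigma>0$, Fu, Griette and Magal \cite{FGM21b} showed that a sharp wave must be discontinuous. Their main theorem states that such a wave exists as long as
\[
	\hat\chi:=\frac{\chi}{\sigma^2}
\]
is smaller than a constant $\bar\chi\approx1.045$. To prove it, they define a nonlocal map on a set of monotone profiles, show that it is continuous and compact in a weighted norm, and apply the Schauder theorem. Griette, Henderson and Turanova \cite{GHT} later obtained a discontinuous wave for every $\hat\chi>0$, as part of a broader study of singular limits. They solve a viscous problem on a bounded interval by the Leray--Schauder degree, remove the truncation and the viscosity, and identify the jump by analyzing the set where the limit equation degenerates. We refer to Griette, Magal and Zhao \cite{GMZ} for faster waves with a continuous profile, and to Avery, Holzer and Scheel \cite{AHS} for fronts of the viscous model near the porous medium limit.

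Here we give a third construction, which we believe to be the simplest. It uses a power series, the basic theory of ordinary differential equations and the connectedness of an interval. No function space or approximate problem is involved.

Several ingredients are borrowed. The conditions at the front and the change of variable along the characteristics come from \cite{FGM21b}. Desingularization followed by a phase space analysis is the usual approach to degenerate fronts; see \cite{Aronson} and, for a three-dimensional system arising from another model, Gallay and Mascia \cite{GM}. The power series is Poincar\'e's parametrization of an unstable curve (see \cite{CFL}), and the shooting argument is an elementary case of Wa\.zewski's principle \cite{Waz}. Our contribution is the choice of the quantity on which to shoot, namely $P-\sigma P'$ with $P=\rho\star U$, and of the two barriers
\begin{equation}\label{eq:barriers}
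	U<P-\sigma P'<1.
\end{equation}

Section \ref{sec:results} contains the definitions, the theorem and some comments. Section \ref{sec:TW} contains the proof.

\section{Main results and comments}\label{sec:results}

We work with the notions of solution and of traveling wave used in \cite{FGM21b}.

\begin{defn}[Integrated solutions]\label{def:intsol}
	A bounded measurable function $u(t,x)$ is an \emph{integrated solution} of \eqref{eq:main} if two conditions hold. First, for each $x\in\R$, the problem
	\begin{equation}\label{eq:char}
		\frac{\dd}{\dd t}h(t,x)=-\chi(\rho_x\star u)(t,h(t,x)),\qquad h(0,x)=x,
	\end{equation}
	has a solution of class $C^1$ in $t$. Second, for almost every $x$, the function $t\mapsto u(t,h(t,x))$ is $C^1$ and
	\begin{equation}\label{eq:integrated}
		\frac{\dd}{\dd t}u(t,h(t,x))=\Big[u\,\big(1+\hat\chi\,\rho\star u-(1+\hat\chi)u\big)\Big](t,h(t,x)).
	\end{equation}
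\end{defn}

\begin{defn}[Traveling waves]\label{def:TW}
	A \emph{traveling wave} with speed $c$ and profile $U$ is a nonnegative integrated solution of the form $u(t,x)=U(x-ct)$, where $U(-\infty)=1$ and $U(+\infty)=0$.
\end{defn}

The following statement is \cite[Theorem 2.7]{FGM21b} without the hypothesis $\hat\chi<\bar\chi$.

\begin{thm}[Sharp discontinuous traveling wave]\label{thm:main}
	For all $\chi>0$ and $\sigma>0$, equation \eqref{eq:main} has a traveling wave $u(t,x)=U(x-ct)$ with
	\[
		\frac{\sigma\hat\chi}{2+\hat\chi}<c<\frac{\sigma\hat\chi}{2},
	\]
	whose profile has the following properties.
	\begin{enumerate}[label={\rm(\roman*)}]
		\item $U=0$ on $[0,+\infty)$, and $U$ jumps at the origin, with $U(0^-)>\frac{2}{2+\hat\chi}$.
		\item When it is given the value $U(0^-)$ at the origin, $U$ is $C^1$ on $(-\infty,0]$ and $U'<0$ on this half-line. With $P:=\rho\star U$, we have at every point of $(-\infty,0)$
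		\begin{equation}\label{eq:TW}
			-c\,U'-\chi(UP')'=U(1-U).
		\end{equation}
	\end{enumerate}
\end{thm}

\begin{rem}
	The barriers \eqref{eq:barriers} are suggested by the formula
	\[
		P(z)-\sigma P'(z)=\int_0^{+\infty}e^{-y}\,U(z-\sigma y)\,\dd y.
	\]
	The right-hand side is an average of the density behind the point $z$. For a decreasing profile it must therefore lie between $U(z)$ and $1$. At $z=0^-$, these two inequalities turn out to be exactly the two bounds on $c$.
\end{rem}

\begin{rem}
	The restriction $\hat\chi<\bar\chi$ is used in \cite{FGM21b} to show that $P'(z)>P'(0)$ for $z<0$, for every profile on which the fixed-point map acts. We need this inequality only for solutions of \eqref{eq:TW}. For them it follows from the monotonicity of the flux, see \eqref{eq:flux} below.
\end{rem}

\section{Traveling wave solutions}\label{sec:TW}

\subsection{The equation behind the front}

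We first explain which initial value problem has to be solved. Suppose that $U$ vanishes on $[0,+\infty)$ and put $a:=P(0)$. Then $P(z)=ae^{-z/\sigma}$ for $z\geq0$. The front moves with the cells, so $c=-\chi P'(0)=\sigma\hat\chi a$. Let $s:=-z/\sigma$ be the rescaled distance behind the front, and write $v(s):=U(-\sigma s)$, $r(s):=P(-\sigma s)$ and $q:=r'$. Equations \eqref{eq:TW} and \eqref{eq:pressure} become
\begin{equation}\label{eq:system}
	w\,v'=v\,g,\qquad r'=q,\qquad q'=r-v,
\end{equation}
with the abbreviations
\[
	w:=\hat\chi(a-q),\qquad g:=1+\hat\chi r-(1+\hat\chi)v.
\]
At $s=0$ we have $r=q=a$, hence $w=0$. A jump then requires $g=0$, which leads to the initial condition
\begin{equation}\label{eq:initial}
	(v,r,q)(0)=(b,a,a),\qquad b:=\frac{1+\hat\chi a}{1+\hat\chi}.
\end{equation}

From now on we study \eqref{eq:system}--\eqref{eq:initial} for its own sake, with $a\in(0,1)$ as a parameter. Note that $a<b<1$. The quantity in \eqref{eq:barriers} is $m:=r+q$. Every solution satisfies
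\begin{equation}\label{eq:m}
	m'=q'+q=m-v,\qquad m(0)=2a,
\end{equation}
and, because $w'=\hat\chi(v-r)$,
\begin{equation}\label{eq:flux}
	(wv)'=v(1-v).
\end{equation}

Although \eqref{eq:system} is singular at $s=0$, it has a solution with the usual properties.

\begin{lem}[Starting from the front]\label{lem:local}
	For each $a\in(0,1)$ there exist $\ell(a)\in(0,+\infty]$ and a $C^1$ solution $X=(v,r,q)$ of \eqref{eq:system}--\eqref{eq:initial} on $[0,\ell(a))$ such that:
	\begin{enumerate}[label={\rm(\roman*)}]
		\item\label{it:pos} $v'(0)>0$, and $v>0$, $w>0$ on $(0,\ell(a))$;
		\item\label{it:max} if $\ell(a)<+\infty$, then $X(s)$ leaves every compact subset of the half-space $\{w>0\}$ as $s\to\ell(a)$;
		\item\label{it:cont} the set $\{(a,s):0\leq s<\ell(a)\}$ is open in $(0,1)\times[0,+\infty)$, and $X$ is a continuous function of $(a,s)$ on this set.
	\end{enumerate}
\end{lem}

\begin{proof}
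	Multiplying the last two equations of \eqref{eq:system} by $w$ gives $wX'=F(X)$, where $F(X):=\big(vg,\,wq,\,w(r-v)\big)$. This vector field is quadratic and vanishes at $X_0:=(b,a,a)$. Thus $F(X_0+Z)=LZ+B(Z,Z)$, where $B$ is bilinear and independent of $a$, and
	\[
		L=\begin{pmatrix}-(1+\hat\chi)b&\hat\chi b&0\\0&0&-\hat\chi a\\0&0&\lambda\end{pmatrix},\qquad \lambda:=\hat\chi(b-a)=1-b>0.
	\]
	The vector $X_1:=\big(\frac{\hat\chi ab}{1+\hat\chi b},\,a,\,a-b\big)$ satisfies $LX_1=\lambda X_1$. Let $a$ range over a compact interval $J\subset(0,1)$.

	\step{1} We solve $\lambda\xi\,\frac{\dd Y}{\dd\xi}=F(Y)$ by a power series $Y(\xi)=\sum_{n\geq0}X_n\xi^n$. The equation holds at orders $0$ and $1$, and at order $n\geq2$ it reads
	\[
		\Big(\lambda I-\frac{L}{n}\Big)X_n=\frac1n\sum_{j=1}^{n-1}B(X_j,X_{n-j}).
	\]
	The matrix on the left is triangular, its entries are bounded, and its diagonal entries are at least $\lambda/2$. Its inverse is therefore bounded uniformly in $n\geq2$ and $a\in J$. So the $X_n$ are well defined and continuous in $a$, and there is a constant $C$ depending only on $J$ and $\hat\chi$ such that
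	\[
		|X_1|\leq C,\qquad |X_n|\leq\frac Cn\sum_{j=1}^{n-1}|X_j|\,|X_{n-j}|\quad(n\geq2).
	\]
	By induction, $|X_n|\leq C^{2n-1}$ for $n\geq1$. The series and its derivative thus converge uniformly for $a\in J$ and $|\xi|\leq\frac12C^{-2}$.

	\step{2} We return to the variable $s$. Along $Y$ we have $w=\lambda\xi+O(\xi^2)$, so the relations
	\[
		\frac{\dd s}{\dd\xi}=\frac{w}{\lambda\xi},\qquad s(0)=0,
	\]
	define a power series $s=\xi+O(\xi^2)$. Choose $\delta>0$ such that $\frac{\dd s}{\dd\xi}\geq\frac12$ and $v>0$ for $(a,\xi)\in J\times[0,\delta]$. On this compact set the map $(a,\xi)\mapsto(a,s)$ is continuous and injective. It is therefore a homeomorphism onto its image, which contains $J\times[0,\delta/2]$. On the latter set, $X(s):=Y(\xi)$ is continuous in $(a,s)$ and $C^1$ in $s$. It satisfies $X'(0)=X_1$ and $wX'=F(X)$, with $w>0$ for $s>0$. Hence it solves \eqref{eq:system}--\eqref{eq:initial}, and $v'(0)>0$.

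	In the half-space $\{w>0\}$, system \eqref{eq:system} is a regular differential equation, smooth in $(X,a)$. We continue $X$ as a maximal solution in this half-space. Then \ref{it:max} and \ref{it:cont} are the standard theorems on continuation and continuous dependence \cite[Chapters II and V]{Hartman}. Finally, $v$ stays positive because it solves the linear equation $v'=(g/w)v$.
\end{proof}

\subsection{Existence of sharp traveling waves}

In what follows, $(v,r,q)$ denotes the solution given by Lemma \ref{lem:local}.

\begin{lem}[Monotonicity between the barriers]\label{lem:monotone}
	Let $0\leq s_0<\ell(a)$ and suppose that $v\leq m\leq1$ on $[0,s_0]$. Then $q>0$, $v'>0$ and $v<1$ on $[0,s_0]$.
\end{lem}

\begin{proof}
	By \eqref{eq:m} we have $q'+q\geq0$, so $q(s)\geq ae^{-s}>0$. Recall that $v'(0)>0$, and suppose that $v'$ has a first zero $s_1\in(0,s_0]$. Then $g=wv'/v$ is positive on $(0,s_1)$ and vanishes at $s_1$. This is impossible, since $g'(s_1)=\hat\chi q(s_1)>0$. Hence $v'>0$ and $g\geq0$ on $[0,s_0]$. As $r=m-q<1$, we get $(1+\hat\chi)v\leq1+\hat\chi r<1+\hat\chi$.
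\end{proof}

\begin{lem}[Shooting]\label{lem:shooting}
	There exists $a\in(0,1)$ for which $v<m<1$ on the whole of $[0,\ell(a))$.
\end{lem}

\begin{proof}
	We sort the parameters according to the barrier which is crossed first:
	\begin{align*}
		E_+&:=\{a\in(0,1):\text{ for some }s\in[0,\ell(a)),\ m(s)>1\text{ and }m>v\text{ on }[0,s]\},\\
		E_-&:=\{a\in(0,1):\text{ for some }s\in[0,\ell(a)),\ m(s)<v(s)\text{ and }m<1\text{ on }[0,s]\}.
	\end{align*}
	Both sets are open by Lemma \ref{lem:local} \ref{it:cont}. They are disjoint, because the two conditions would contradict each other at the smaller of the two values of $s$. Moreover $m(0)=2a$, $v(0)=b$, and
	\begin{equation}\label{eq:threshold}
		2a-b=\frac{(2+\hat\chi)a-1}{1+\hat\chi}.
	\end{equation}
	Taking $s=0$ therefore gives $(0,\frac1{2+\hat\chi})\subset E_-$ and $(\frac12,1)\subset E_+$. Since $(0,1)$ is connected, some $a\in(0,1)$ belongs to neither set. It lies in $[\frac1{2+\hat\chi},\frac12]$, so $v(0)\leq m(0)\leq1$.

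	Suppose that, for this $a$, the inequalities $v<m<1$ fail at a first point $s_0\geq0$. Then $v\leq m\leq1$ on $[0,s_0]$, and Lemma \ref{lem:monotone} gives $v(s_0)<1$ and $v'(s_0)>0$. We use \eqref{eq:m} in each of the two possible cases.
	\begin{itemize}
		\item If $m(s_0)=1$, then $m>v$ on $[0,s_0]$ and $m'(s_0)=1-v(s_0)>0$. Any $s$ slightly larger than $s_0$ shows that $a\in E_+$.
		\item If $m(s_0)=v(s_0)$, then $m<1$ on $[0,s_0]$ and $(m-v)'(s_0)=-v'(s_0)<0$. Any $s$ slightly larger than $s_0$ shows that $a\in E_-$.
	\end{itemize}
	Both cases contradict the choice of $a$.
\end{proof}

It remains to check that this solution gives the wave.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Take $a$ as in Lemma \ref{lem:shooting}. At $s=0$ that lemma says $b<2a<1$. By \eqref{eq:threshold} it follows that
	\begin{equation}\label{eq:bounds}
		\frac1{2+\hat\chi}<a<\frac12,\qquad\text{and hence}\qquad b=\frac{1+\hat\chi a}{1+\hat\chi}>\frac2{2+\hat\chi}.
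	\end{equation}

	\step{1} We show that $\ell(a)=+\infty$ and $v(+\infty)=1$. By Lemma \ref{lem:monotone}, $v'>0$ and $r'=q>0$ on $[0,\ell(a))$. Together with $r+q<1$ and $w\geq0$, this gives
	\[
		b\leq v<1,\qquad a\leq r<1,\qquad 0<q\leq a.
	\]
	Integrating \eqref{eq:flux}, we obtain
	\begin{equation}\label{eq:fluxint}
		\hat\chi a\geq w(s)\geq w(s)v(s)=\int_0^sv(1-v)\,\dd y.
	\end{equation}
	The integral is positive and increasing for $s>0$, so $w$ stays away from $0$ as $s\to\ell(a)$. Since the solution is bounded, Lemma \ref{lem:local} \ref{it:max} yields $\ell(a)=+\infty$. By \eqref{eq:fluxint}, $v(1-v)$ is integrable on $(0,+\infty)$. As $v$ is positive and increasing, its limit must be $1$.

	\step{2} We define the wave. Let $c:=\sigma\hat\chi a$ and
	\[
		\big(U(z),P(z)\big):=\begin{cases}\big(v(-z/\sigma),\,r(-z/\sigma)\big),&z<0,\\[2pt] \big(0,\,ae^{-z/\sigma}\big),&z\geq0.\end{cases}
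	\]
	The function $P$ is bounded, and it is $C^1$ because $r(0)=q(0)=a$. It satisfies $-\sigma^2P''+P=U$ on each side of the origin, hence in the sense of distributions on $\R$. The homogeneous equation has no nonzero bounded solution, so $P=\rho\star U$. For $z\leq0$ we have
	\begin{equation}\label{eq:relative}
		c+\chi P'(z)=\sigma\,w(-z/\sigma),
	\end{equation}
	so \eqref{eq:flux} is exactly \eqref{eq:TW}. The bounds on $c$ and on $U(0^-)=b$ are given by \eqref{eq:bounds}. Since $v$ is $C^1$ with $v'>0$ on $[0,+\infty)$ and tends to $1$, properties (i) and (ii) hold and $U(-\infty)=1$.

	\step{3} We check that $u(t,x):=U(x-ct)$ is an integrated solution. With $h(t,x)=ct+\zeta(t)$, problem \eqref{eq:char} reads
	\[
		\zeta'=-\big(c+\chi P'(\zeta)\big),\qquad\zeta(0)=x.
	\]
	The right-hand side is globally Lipschitz, because $P''$ is bounded, and it vanishes at $\zeta=0$. Hence $\zeta$ exists for all $t$ and keeps the sign of $x$. If $x\geq0$, then $u(t,h(t,x))=0$ and \eqref{eq:integrated} holds trivially. If $x<0$, put $s(t):=-\zeta(t)/\sigma>0$. Then $u(t,h(t,x))=v(s(t))$, and $s'=w(s)$ by \eqref{eq:relative}. Therefore
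	\[
		\frac{\dd}{\dd t}u(t,h(t,x))=(wv')(s(t))=\Big[v\,\big(1+\hat\chi r-(1+\hat\chi)v\big)\Big](s(t)),
	\]
	which is \eqref{eq:integrated}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronson}
D.~G. Aronson, Density-dependent interaction-diffusion systems, in \emph{Dynamics and Modelling of Reactive Systems}, Academic Press, 1980, 161--176.

\bibitem{AHS}
M. Avery, M. Holzer and A. Scheel, Pushed and pulled fronts in a logistic Keller--Segel model with chemorepulsion, \emph{Nonlinearity} \textbf{38} (2025); arXiv:2308.01754.

\bibitem{CFL}
X. Cabr\'e, E. Fontich and R. de la Llave, The parameterization method for invariant manifolds III: overview and applications, \emph{J. Differential Equations} \textbf{218} (2005), 444--515.

\bibitem{dPV}
A. de Pablo and J.~L. V\'azquez, Travelling waves and finite propagation in a reaction-diffusion equation, \emph{J. Differential Equations} \textbf{93} (1991), 19--61.

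\bibitem{FGM20}
X. Fu, Q. Griette and P. Magal, A cell--cell repulsion model on a hyperbolic Keller--Segel equation, \emph{J. Math. Biol.} \textbf{80} (2020), 2257--2300.

\bibitem{FGM21a}
X. Fu, Q. Griette and P. Magal, Existence and uniqueness of solutions for a hyperbolic Keller--Segel equation, \emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{26} (2021), 1931--1966.

\bibitem{FGM21b}
X. Fu, Q. Griette and P. Magal, Sharp discontinuous traveling waves in a hyperbolic Keller--Segel equation, \emph{Math. Models Methods Appl. Sci.} \textbf{31} (2021), 861--905; arXiv:2007.01843.

\bibitem{GM}
T. Gallay and C. Mascia, Propagation fronts in a simplified model of tumor growth with degenerate cross-dependent self-diffusivity, arXiv:2103.07775.

\bibitem{GHT}
Q. Griette, C. Henderson and O. Turanova, Speed-up of traveling waves by negative chemotaxis, \emph{J. Funct. Anal.} \textbf{285} (2023); arXiv:2210.10067.

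\bibitem{GMZ}
Q. Griette, P. Magal and M. Zhao, Traveling waves with continuous profile for hyperbolic Keller--Segel equation, arXiv:2204.06920.

\bibitem{Hartman}
P. Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.

\bibitem{Waz}
T. Wa\.zewski, Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires, \emph{Ann. Soc. Polon. Math.} \textbf{20} (1947), 279--313.

\end{thebibliography}

\end{document}
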